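\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
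\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Geometry of integrable systems in dimensions up to ten related to affine Weyl groups $W(E_6^{(1)})$, $W(E_7^{(1)})$ and $W(E_8^{(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alonso and Suris factored translations of affine Weyl groups into two geometric involutions on three families of elliptically fibred varieties, of dimensions two and three. We extend their results to all ten of Mukai's blow-ups of products of projective spaces whose Weyl group is affine. The dimensions are $2,3,4,5,9$ and $10$. For special point configurations we find a determinantal spectral curve on a del Pezzo surface, and we identify the blow-up birationally with a family of Jacobians of genus $1$, $2$, $3$ or $4$. We construct involutions of these families and compute their action on the Picard group. Every translation is a product of two of them, acts by a shift on each Jacobian, and is Liouville integrable. For nine points in $\bbP^5$, this answers a question of Totaro.
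\end{abstract}

\section{Introduction}

Manin involutions of a pencil of cubics \cite{Manin} and QRT switches of a pencil of biquadratic curves \cite{QRT} are the classical building blocks of integrable birational maps of the plane. Their products are autonomous versions of discrete Painlev\'e equations, which Sakai \cite{Sakai} described as translations in affine Weyl groups. Alonso and Suris \cite{AS} treated such involutions in a unified way for special configurations of nine points in $\bbP^2$, eight points in $\bbP^1\times\bbP^1$, and eight points in $\bbP^3$. Let $\delta$ be the null root. To a class $\beta$ of a pencil with $\la\beta,\beta\ra=0$ and $\la\beta,\delta\ra=2$ they attach an involution of the invariant elliptic curves. For a list of classes $\beta$ they verify that it acts on the Picard group by
\begin{equation}\label{AS formula}
\lambda\mapsto-\lambda+\la\lambda,\beta\ra\delta+\la\lambda,\delta\ra\beta,
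\end{equation}
and they deduce that the product of two such involutions is a translation.

These three varieties belong to Mukai's family of blow-ups of $(\bbP^{c-1})^{a-1}$ at $b+c$ points \cite{Mukai}, on which the Weyl group of the diagram $T_{a,b,c}$ acts by Cremona transformations; for $a=2$ see \cite{DO,KMNOY}. The group is affine for exactly ten members of the family. Some facts about the other seven are known. For $a=2$, the degrees of translations grow quadratically \cite{T2}. Mukai \cite{MukaiJ} described the Jacobian fibrations of anticanonical systems on del Pezzo surfaces of degrees 2 and 3 by blow-ups of $\bbP^3$ and $\bbP^2\times\bbP^2$. Totaro \cite{Totaro} found a fibration by abelian surfaces on the blow-up of $\bbP^5$ at nine special points, and asked whether it is a completely integrable system for some Poisson structure. We know of no earlier description of invariant fibrations in dimensions nine and ten, and of no extension of \cite{AS} to curves of higher genus.

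In the present work, we carry out this extension for all ten varieties. We also remove the conditions $\la\beta,\beta\ra=0$ and that $\beta$ be the class of a pencil, so that the result is stronger in the three original cases as well. The main tool is a correspondence between special point configurations and the three-block exceptional collections of Karpov and Nogin \cite{KN}. It turns Cremona transformations into mutations and translations into tensor products with line bundles. Several related ideas appear elsewhere. Following Mukai, blow-ups of projective spaces were realized as moduli of rank two sheaves in \cite{CCF,ACKM}. Twisting sheaves on curves in a surface was used as a discrete integrable system in \cite{OR}. The action of the affine Weyl group on the Grothendieck group of a del Pezzo surface is studied in \cite{Bousseau}.

Section \ref{sect scenarios} lists the ten scenarios. In section \ref{sect spectral}, we construct the spectral curves. The involutions are defined in section \ref{sect involutions}, and their action on the Picard group is found in section \ref{sect Picard}. Section \ref{sect translations} deals with translations and their integrability. Section \ref{sect conclusions} states what remains open, and Appendix \ref{App} gives explicit formulas in three of the new scenarios.

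\section{Ten scenarios}\label{sect scenarios}

We work over $\mathbb C$. Let $(a,b,c)$ be an ordered triple of positive integers with $\frac1a+\frac1b+\frac1c=1$. Put
$$
N=\max(a,b,c),\quad m=\frac Nb,\quad d=12-a-b-c,
$$
$$
g=1+\frac{m(m-1)d}{2},\quad n=\frac{m(m+1)d}{2}.
$$
One checks that
\begin{equation}\label{numerology}
ab+bc+ca=abc=dN^2,\qquad (a-1)(c-1)=m^2d+1=g+n.
\end{equation}
Let $X$ be the blow-up of $Y=(\bbP^{c-1})^{a-1}$ at distinct points $P_1,\ldots,P_{b+c}$. The possibilities are listed below. The first three rows are the scenarios of \cite{AS}. The numbers $g$ and $n$ will turn out to be the genus of the spectral curve and the number of integrals.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$(a,b,c)$ & $Y$ & $\dim$ & points & type & $d$ & $m$ & $g$ & $n$\\
\hline\hline
$(2,6,3)$ & $\bbP^2$ & 2 & 9 & $E_8^{(1)}$ & 1 & 1 & 1 & 1\\
$(3,6,2)$ & $(\bbP^1)^2$ & 2 & 8 & $E_8^{(1)}$ & 1 & 1 & 1 & 1\\
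$(2,4,4)$ & $\bbP^3$ & 3 & 8 & $E_7^{(1)}$ & 2 & 1 & 1 & 2\\
\hline
$(4,4,2)$ & $(\bbP^1)^3$ & 3 & 6 & $E_7^{(1)}$ & 2 & 1 & 1 & 2\\
$(3,3,3)$ & $(\bbP^2)^2$ & 4 & 6 & $E_6^{(1)}$ & 3 & 1 & 1 & 3\\
$(2,3,6)$ & $\bbP^5$ & 5 & 9 & $E_8^{(1)}$ & 1 & 2 & 2 & 3\\
$(6,3,2)$ & $(\bbP^1)^5$ & 5 & 5 & $E_8^{(1)}$ & 1 & 2 & 2 & 3\\
$(4,2,4)$ & $(\bbP^3)^3$ & 9 & 6 & $E_7^{(1)}$ & 2 & 2 & 3 & 6\\
$(3,2,6)$ & $(\bbP^5)^2$ & 10 & 8 & $E_8^{(1)}$ & 1 & 3 & 4 & 6\\
$(6,2,3)$ & $(\bbP^2)^5$ & 10 & 5 & $E_8^{(1)}$ & 1 & 3 & 4 & 6\\
\hline
\end{tabular}
\end{center}

The lattice $\Lambda=\Pic(X)$ has the basis of hyperplane classes $H_1,\ldots,H_{a-1}$ and exceptional classes $E_1,\ldots,E_{b+c}$. It carries Mukai's non-degenerate scalar product
$$
\la H_i,H_j\ra=c-1-\delta_{ij},\qquad \la H_i,E_k\ra=0,\qquad \la E_k,E_l\ra=-\delta_{kl}.
$$
The class
$$
\delta=-\frac{1}{md}K_X=\frac Na\sum_iH_i-m\sum_kE_k
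$$
satisfies $\la\delta,\delta\ra=0$, $\la\delta,H_i\ra=mc$ and $\la\delta,E_k\ra=m$. Its orthogonal complement $Q$ is the root lattice of type $E_{9-d}^{(1)}$, with simple roots
\begin{equation}\label{simple roots}
E_k-E_{k+1},\qquad H_{i+1}-H_i,\qquad H_1-E_1-\ldots-E_c,
\end{equation}
and $\Lambda=Q\oplus\bbZ E_1$. A root is an element $\alpha\in Q$ with $\la\alpha,\alpha\ra=-2$. The Weyl group $W$ is generated by the reflections $s_\alpha(\lambda)=\lambda+\la\lambda,\alpha\ra\alpha$ in the simple roots. It contains the reflections in all roots and the translations \cite[Ch.~6]{Kac}
\begin{equation}\label{Kac}
T_\alpha(\lambda)=\lambda+\la\delta,\lambda\ra\alpha-\Big(\tfrac12\la\delta,\lambda\ra\la\alpha,\alpha\ra+\la\alpha,\lambda\ra\Big)\delta,\qquad\alpha\in Q.
\end{equation}
These depend on $\alpha$ only modulo multiples of $\delta$.

\paragraph{Special configurations.}
Let $\Gamma$ be a smooth curve of genus one. Let $\rho:\Lambda\to\Pic(\Gamma)$ be a homomorphism with $\deg\rho(H_i)=c$ and $\rho(E_k)=\cO(p_k)$, $p_k\in\Gamma$. The complete linear systems $|\rho(H_i)|$ map $\Gamma$ to $Y$, and we let $P_k$ be the image of $p_k$. We call a configuration \emph{special} if it arises in this way with
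\begin{equation}\label{special}
\rho(\delta)=\cO_\Gamma,\qquad \rho(\alpha)\neq\cO_\Gamma\ \text{ for every root }\alpha.
\end{equation}
In the scenarios of \cite{AS}, the first condition says that the points support a pencil of curves or a net of quadrics. The second is their genericity assumption: no three points collinear in $\bbP^2$, no four coplanar in $\bbP^3$, and so on.

A \emph{pseudo-isomorphism} is a birational map which is an isomorphism in codimension one. Such maps act on Picard groups compatibly with composition.

\section{Spectral curves}\label{sect spectral}

\subsection{Frames}

Let $S$ be a del Pezzo surface of degree $d$, with canonical class $K$. The classical facts about $S$ used below can be found in \cite[Ch.~8]{Dolgachev}. We write an element of the Grothendieck group $K_0(S)$ as $w=(r,\ell,t)$, listing the rank, $c_1$ and ${\rm ch}_2$, and put $\deg w=-K\cdot\ell$. The Euler form is unimodular and equals
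\begin{equation}\label{Euler}
\chi(w,w')=rr'+\tfrac12(r\deg w'-r'\deg w)+rt'+r't-\ell\cdot\ell'.
\end{equation}
The class of a point is ${\rm pt}=(0,0,1)$. Duality and twisting by a (possibly rational) divisor class $D$ are given by
$$
w^\vee=(r,-\ell,t),\qquad w(D)=\big(r,\ \ell+rD,\ t+\ell\cdot D+\tfrac12rD^2\big).
$$

A sheaf $\cE$ is \emph{exceptional} if $\RHom(\cE,\cE)=\mathbb C$. A sequence of such sheaves is an \emph{exceptional collection} if $\RHom$ from any member to any earlier member vanishes. It is \emph{full} if it generates the derived category, and it is a \emph{block} if $\RHom$ between distinct members vanishes in both directions. We use the following facts from \cite[Sections 1, 2]{KN}, largely due to Gorodentsev, Kuleshov and Orlov.
\begin{itemize}
\item[(F1)] An exceptional sheaf is determined by its class. If its rank is positive, it is locally free, and its restriction to a smooth anticanonical curve is simple.
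\item[(F2)] If $(\cE,\cE')$ is an exceptional pair and $\chi(\cE,\cE')\ge0$, then $\Ext^i(\cE,\cE')=0$ for $i>0$.
\item[(F3)] Suppose that in an exceptional collection a block $\cE_1,\ldots,\cE_p$ is directly followed by $\cE'$, with $\chi(\cE_i,\cE')=1$ and $\sum\rk\cE_i>\rk\cE'$. Then the evaluation map $\bigoplus\cE_i\to\cE'$ is onto. Removing $\cE'$ and inserting the kernel before the block gives an exceptional collection, which is full if the original one was. The dual statement holds for an injection $\cE'\to\bigoplus\cE_i$ and its cokernel. These two \emph{mutations} are inverse to each other.
\item[(F4)] If $(\cE_1,\ldots,\cE_p)$ is a full exceptional collection, so is $(\cE_2,\ldots,\cE_p,\cE_1(-K))$.
\end{itemize}

A \emph{frame} is a full exceptional collection of vector bundles consisting of three blocks,
$$
(\cA_1,\ldots,\cA_a;\ \cC_1,\ldots,\cC_c;\ \cB_1,\ldots,\cB_b),
$$
of ranks $N/a$, $N/c$ and $N/b=m$, respectively. By \cite[Sections 3.5, 4]{KN}, every del Pezzo surface of degree $3$, $2$, $1$ has a full three-block collection with block lengths $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ and ranks $(1,1,1)$, $(2,1,1)$, $(3,2,1)$, respectively. Using (F4) and duality, one can put the blocks in any order. So frames exist in all ten scenarios. We set
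$$
\cA=\bigoplus\cA_i,\qquad\cC=\bigoplus\cC_j,\qquad v=[\cC]-[\cA].
$$
Both $\cA$ and $\cC$ have rank $N$.

\begin{lemma}\label{lem Gram}
We have $\chi(\cA_i,\cC_j)=\chi(\cC_j,\cB_k)=1$, $\chi(\cA_i,\cB_k)=c-1$, and $v=[\cB_k]-[\cB_k(K)]$.
\end{lemma}
\begin{proof}
For an exceptional pair, $\chi(\cE,\cE')=\rk\cE\deg\cE'-\rk\cE'\deg\cE$. Hence the members of a block have equal degrees, and the numbers
$$
h_1=\chi(\cA_i,\cC_j),\quad h_2=\chi(\cC_j,\cB_k),\quad h_3=\chi(\cB_k,\cA_i(-K))
$$
do not depend on the indices. Expand $[\cB_k(K)]$ in the basis given by the frame. Applying $\chi(\cB_l,\cdot)$, $\chi(\cC_j,\cdot)$, $\chi(\cdot,\cA_i)$ and Serre duality, we find
$$
[\cB_k(K)]=[\cB_k]-h_2[\cC]+h_3[\cA].
$$
Comparing ranks gives $h_2=h_3$. The same argument after the rotation (F4) gives $h_3=h_1$. The slope differences along $\cA_i,\cC_j,\cB_k,\cA_i(-K)$ add up to $d$, so $h_1(ac+cb+ba)/N^2=d$. Thus $h_1=1$ by \eqref{numerology}. Finally, $\chi(\cA_i,\cB_k(K))=0$, so $\chi(\cA_i,\cB_k)=\chi(\cA_i,v)=c-1$.
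\end{proof}

Put $e=\deg\cB_k$. By Lemma \ref{lem Gram}, $c_1(v)=-mK$ and
\begin{equation}\label{chi v}
\chi(w,v)=e\rk w-m\deg w .
\end{equation}
In particular, $v$ is determined by $e$, and $v=w-w(K)$ for every class $w$ of rank $m$ and degree $e$. We write $v^\perp=\{w:\chi(w,v)=0\}$.

\subsection{The point configuration of a frame}

By (F3), the exact sequences
$$
0\to\cA_a\to\cC\to\cR\to0,\qquad 0\to\cC_j\to\cR\to\cV_j\to0\quad(j=1,\ldots,c)
$$
define exceptional bundles $\cR$ and $\cV_j$ of ranks $N-N/a$ and $m$. Put $\cV_{c+k}=\cB_k$. We obtain a full exceptional collection
\begin{equation}\label{second form}
(\cA_1,\ldots,\cA_{a-1};\ \cR;\ \cV_1,\ldots,\cV_{b+c}).
\end{equation}
Lemma \ref{lem Gram} gives, for $i<a$,
\begin{equation}\label{Gram 2}
\chi(\cA_i,\cR)=c,\quad\chi(\cR,\cV_k)=\chi(\cR,v)=1,\quad\chi(\cA_i,\cV_k)=c-1,\quad\chi(\cV_k,v)=0 .
\end{equation}
So all $\cV_k$ have the same slope and form a block. These data are symmetric in the $\cV_k$. Therefore, after any reordering of the $\cV_k$, the inverse mutations produce a frame with the same class $v=[\cR]-\sum_{i<a}[\cA_i]$.

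Let $Y$ be the product of the spaces of lines in $\Hom(\cA_i,\cR)\cong\mathbb C^c$, $i<a$. A point $x\in Y$ defines a sheaf
$$
F_x=\coker\Big(\bigoplus_{i<a}\cA_i\to\cR\Big).
$$
Let $P_k\in Y$ be the point whose $i$-th component is the kernel of the map $\Hom(\cA_i,\cR)\to\Hom(\cA_i,\cV_k)$. For $k\le c$, this kernel is the $k$-th summand of
$$
\Hom(\cA_i,\cR)=\bigoplus_j\Hom(\cA_i,\cC_j).
$$
Thus $P_1,\ldots,P_c$ are the coordinate points. By symmetry, all $P_k$ are well defined, and any $c$ of them are linearly independent in each factor. Note that $P_k$ is the only point $x$ with $\Hom(F_x,\cV_k)\ne0$. We call $P_1,\ldots,P_{b+c}$ the \emph{configuration of the frame}, and let $X$ be the corresponding blow-up.

Choose generators $\varphi_{ij}$ of $\Hom(\cA_i,\cC_j)$ such that $(\varphi_{aj})_j$ is the above embedding of $\cA_a$. Let $\bbT$ be the torus of $a\times c$ matrices $(x_{ij})$ with non-zero entries, modulo scaling of rows and columns. Normalizing the last row to $(1,\ldots,1)$ identifies $\bbT$ with an open subset of $Y$, which contains all $P_{c+k}$. On $\bbT$ we have $F_x=\coker M(x)$, where
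\begin{equation}\label{Lax}
M(x)=(x_{ij}\varphi_{ij}):\ \cA\to\cC .
\end{equation}
This is the Lax matrix of our systems. If $a=c$, it is a square matrix whose entries are multiples of equations of lines on $S$.

\begin{lemma}\label{lem four}
For $k=1,\ldots,b$ there is an exact sequence
$$
0\to\cB_k(K)\to\cA\xrightarrow{M(P_{c+k})}\cC\to\cB_k\to0 .
$$
\end{lemma}
\begin{proof}
The composition $\cC\to\cR\to\cB_k$ kills the image of $M(P_{c+k})$. It is non-zero on each $\cC_j$, because $\Hom(\cV_j,\cB_k)=0$. So it is an evaluation map. By (F3) it is onto, and its kernel $\cN$ is exceptional with $\chi(\cA_i,\cN)=1$. Hence $M(P_{c+k})$ is the evaluation map $\cA\to\cN$. By (F3) again, this map is onto with an exceptional kernel. The class of the kernel is $[\cB_k]-v=[\cB_k(K)]$, and (F1) applies.
\end{proof}

The blow-up of $Y$ at $P_1,\ldots,P_c$ is a toric variety with torus $\bbT$. It has exactly $ac$ toric prime divisors $D_{ij}$, and the ray of $D_{ij}$ is the one-parameter subgroup scaling the entry $x_{ij}$. Their classes on $X$ are
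$$
D_{ij}=H_i-\sum_{l\le c,\ l\ne j}E_l\quad(i<a),\qquad D_{aj}=E_j .
$$
Together with the $E_{c+k}$, they generate $\Lambda$. A permutation of rows, or the transposition of a square matrix, is an isomorphism of tori which matches these rays. It is therefore a pseudo-isomorphism of the toric varieties, acting on the $D_{ij}$ in the evident way. It lifts to the blow-ups at the remaining $b$ points as soon as it matches these points.

Define $\kappa:\Lambda\to K_0(S)$ by
$$
\kappa(H_i)=(c-1)[\cR]-[\cA_i],\qquad\kappa(E_k)=[\cV_k].
$$
Since \eqref{second form} is a basis of $K_0(S)$, formulas \eqref{Gram 2} show that $\kappa$ is an isomorphism onto $v^\perp$, and that $\la\lambda,\lambda'\ra=-\chi(\kappa\lambda,\kappa\lambda')$. Explicitly,
\begin{equation}\label{product}
\la\lambda,\lambda'\ra=\ell\cdot\ell'-rt'-r't-rr'\quad\text{for}\quad\kappa\lambda=(r,\ell,t),\ \ \kappa\lambda'=(r',\ell',t').
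\end{equation}
From the definitions we get, for all $i\le a$,
\begin{equation}\label{kappa D}
\kappa(D_{ij})=[\cC]-[\cC_j]-[\cA_i].
\end{equation}
The ranks of $\kappa(H_i)$ and $\kappa(E_k)$ are $mc$ and $m$. Hence $\rk\kappa\lambda=\la\lambda,\delta\ra$, and $\kappa\delta=-{\rm pt}$ by non-degeneracy.

We write $\bar\lambda=c_1(\kappa\lambda)\in\Pic(S)$. The map $\alpha\mapsto\bar\alpha$ is an isometry from $Q/\bbZ\delta$ onto $K^\perp\subset\Pic(S)$. Substituting \eqref{product} into \eqref{Kac} gives
\begin{equation}\label{twist}
\kappa(T_\alpha\lambda)=(\kappa\lambda)(\bar\alpha),\qquad\alpha\in Q.
\end{equation}

\subsection{Change of frame}

Primes will denote the objects attached to a second frame of the same type on $S$.

\begin{proposition}\label{prop change}
For two frames with $v'=v$, there is a pseudo-isomorphism $f:X\dashrightarrow X'$ such that $F'_{f(x)}\cong F_x$ for general $x$, and $\kappa'\circ f_*=\kappa$. It is a composition of standard Cremona transformations and relabellings. Moreover, for a given frame and any $u\in W$, there is a frame with $v'=v$ and $\kappa'=\kappa\circ u$.
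\end{proposition}
\begin{proof}
Consider three kinds of moves, all preserving $v$. Exchanging $\cV_k$ and $\cV_{k+1}$ relabels two points. Exchanging $\cA_i$ and $\cA_{i+1}$, for $i+1<a$, relabels two factors of $Y$. Exchanging $\cA_1$ and $\cA_a$ swaps two rows of $M(x)$. In normalized coordinates, this last move is Mukai's standard Cremona transformation
$$
x_{1j}\mapsto1/x_{1j},\qquad x_{ij}\mapsto x_{ij}/x_{1j}\quad(1<i<a).
$$
It matches the points $P_{c+k}$, which are characterized by $\Hom(F_x,\cB_k)\neq0$. So it is a pseudo-isomorphism $X\dashrightarrow X'$. It exchanges $D_{1j}$ and $D_{aj}$ and fixes the other generators of $\Lambda$, so it acts as the reflection in $D_{1j}-D_{aj}=H_1-E_1-\ldots-E_c$.

Each move preserves $F_x$ and satisfies $\kappa'\circ f_*=\kappa$; for the last move this follows from \eqref{kappa D}. The moves realize the reflections in all simple roots \eqref{simple roots}. This proves the last assertion.

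It remains to connect any two frames with $v'=v$ by moves. This is a marked version of a result in \cite[Section 5]{KN}, and we prove it directly. Let $\theta$ be the automorphism of $K_0(S)$ taking the first frame to the second, so that $\kappa'=\theta\kappa$. It preserves $\chi$ by Lemma \ref{lem Gram}. It preserves the rank and $v$, hence the degree by \eqref{chi v}. It fixes ${\rm pt}$, since $\chi(w,{\rm pt})=\rk w$.

The class $\theta[\cO]$ has rank one, degree zero and $\chi(\theta[\cO],\theta[\cO])=1$. By \eqref{Euler}, it is the class of a line bundle $\cO(D)$ with $D\in K^\perp$. Composing $\theta$ with the twist by $-D$, we may assume that $\theta[\cO]=[\cO]$. Now $\theta$ acts on the classes of rank zero modulo ${\rm pt}$, that is, on $\Pic(S)$, as an isometry fixing $K$. Such an isometry is a product of reflections in roots $D\in K^\perp$. Each of these is induced by the reflection of $K_0(S)$ in the class $(0,D,0)$, which fixes $[\cO]$. After composing with these reflections, $\theta$ fixes $[\cO]$ and acts trivially on $\Pic(S)$. It also preserves $\chi(\cO,\cdot)$, so it is the identity.

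By \eqref{twist}, all the twists and reflections just used act on $\Lambda$ as elements of $W$. Thus $\kappa'=\kappa\circ u$ for some $u\in W$. Finally, a frame is determined by $v$ and $\kappa$. Indeed, $\kappa(\sum H_i)=m^2d\,[\cR]+v$, so $v$ and $\kappa$ determine all classes in \eqref{second form}, and (F1) applies. Hence the second frame is obtained from the first by moves.
\end{proof}

\subsection{The family of Jacobians}

A smooth curve $C\in|-mK|$ has genus $g$, and $\dim|-mK|=n$. Let $\cJ$ be the variety of pairs $(C,F)$, where $C\in|-mK|$ is smooth and $F$ is a line bundle of degree $e+g-1$ on $C$. It is irreducible of dimension $g+n$.

\begin{theorem}\label{th spectral}
In each of the ten scenarios, a configuration is special if and only if it is projectively equivalent to the configuration of a frame on a del Pezzo surface of degree $d$. In this case, the map
$$
x\mapsto(C_x,F_x),\qquad C_x=\{\det M(x)=0\}\subset S,
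$$
is a birational map from $X$ to $\cJ$. The coordinates of $\det M(x)\in H^0(S,-mK)$ are $n+1$ linearly independent sections of $\delta$.
\end{theorem}
\begin{proof}
\emph{Step 1: the configuration of a frame is special.}
Let $\Gamma\in|-K|$ be smooth. Simple bundles on $\Gamma$ are stable, with coprime rank and degree, so $\gcd(m,e)=1$ by (F1). Stable bundles $G_t$ of rank $m$ and degree $e$ are parametrized by their determinants $t\in\Gamma'=\Pic^e(\Gamma)$ \cite{Atiyah}. There is a universal family. The associated functor $\Phi$, with fibres $\Phi(\cE)_t=\RHom(\cE,G_t)$, is an anti-equivalence between the derived categories of $\Gamma$ and $\Gamma'$, and it takes $G_t$ to $\cO_t[-1]$ \cite[Section 3]{Bridgeland}. As a sheaf on $S$, each $G_t$ has class $v$.

Since $\chi(\cR,v)=1$ and $\chi(\cA_i,v)=c-1$, the bundles $\cR|_\Gamma$ and $\cA_i|_\Gamma$ have smaller slope than $G_t$. Hence $\Phi(\cR|_\Gamma)$ is a line bundle, which we normalize to be trivial, and $\cG_i=\Phi(\cA_i|_\Gamma)$ is a stable bundle of rank $c-1$. Because $\RHom(\cA_i,\cR(K))=0$, we have
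$$
H^0(\cG_i)=\Hom(\cA_i,\cR),\qquad H^1(\cG_i)=0 .
$$
So $\cG_i$ has degree $c$ and slope greater than one, and it is globally generated. This means that composition with the non-zero map $\cR\to G_t$ gives a surjection
\begin{equation}\label{evaluation}
\Hom(\cA_i,\cR)\to\Hom(\cA_i,G_t).
\end{equation}
Its kernel is a line $x_i(t)$. These lines form the line bundle $(\det\cG_i)^{-1}$ of degree $-c$. Since $H^0(\cG_i^\vee)=0$, the map $t\mapsto x_i(t)$ is given by the complete linear system $|\det\cG_i|$. Write $\cV_k|_\Gamma=G_{t_k}$. The map $\cR\to G_{t_k}$ factors through $\cV_k$, so $x(t_k)=P_k$.

Thus the configuration is defined by the homomorphism
$$
\rho'(\lambda)=\big(\det\Phi(\kappa\lambda|_\Gamma)\big)^{-1},
$$
which takes $H_i$ to $\det\cG_i$ and $E_k$ to $\cO(t_k)$. For $\alpha\in Q$, the class $\kappa\alpha|_\Gamma$ has rank and degree zero. It therefore equals $[G_t]-[G_s]$, where $t-s=\cO_\Gamma(\bar\alpha)$ in $\Pic(\Gamma)$. Identifying $\Gamma'$ with $\Gamma$ by a choice of base point, we get
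\begin{equation}\label{period}
\rho'(\alpha)=\cO_\Gamma(\bar\alpha),\qquad\alpha\in Q .
\end{equation}
In particular, $\rho'(\delta)$ is trivial. If $\alpha$ is a root, the bundles $\cO_S(\pm\bar\alpha)$ have $\chi=h^0=h^2=0$, hence no cohomology. By Serre duality $H^1(\cO_S(\bar\alpha+K))=0$, so $H^0(\cO_\Gamma(\bar\alpha))=0$. This proves \eqref{special}.

\emph{Step 2: every special configuration arises.}
Let $(\Gamma,\rho)$ satisfy \eqref{special}. Take the lattice $\bbZ h\oplus\bbZ\varepsilon_1\oplus\ldots\oplus\bbZ\varepsilon_{9-d}$ of a blown-up plane. It equals $K^\perp\oplus\bbZ\varepsilon_1$. Choose an isometry $\iota:Q/\bbZ\delta\to K^\perp$, and extend $\rho\iota^{-1}$ to the whole lattice by sending $\varepsilon_1$ to a point of $\Gamma$. Then $h$ goes to a line bundle of degree three, and the $\varepsilon_i$ go to points, which are distinct by \eqref{special}. Embed $\Gamma$ as a plane cubic by this line bundle and blow up these points. On the resulting surface $S$, the class $-K=[\Gamma]$ is nef and big. A $(-2)$-curve would be disjoint from $\Gamma$ and would give a root in the kernel of $\rho$. So $S$ is a del Pezzo surface, and $\rho(\alpha)=\cO_\Gamma(\iota\alpha)$ on $Q$.

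Choose a frame on $S$. Every isometry of $E_6$, $E_7$ or $E_8$ lies in the Weyl group up to sign. By Proposition \ref{prop change}, we can therefore change the frame so that $\bar\alpha=\pm\iota\alpha$ on $Q$. Compose the identification of $\Gamma'$ and $\Gamma$ with an inversion if the sign is negative, and with a translation taking $t_1$ to $p_1$. By \eqref{period}, $\rho'=\rho$ on $Q\oplus\bbZ E_1=\Lambda$. So the two configurations are projectively equivalent.

\emph{Step 3: birationality.}
Take $t$ different from all $t_k$. Then $\RHom(\cV_k,G_t)=0$ for all $k$. Hence the cone $Z$ of the map $\cR\to G_t$ satisfies $\RHom(\cV_k,Z)=\RHom(\cR,Z)=0$. As \eqref{second form} is full, $Z$ is a direct sum of shifts of the $\cA_i$, $i<a$. By \eqref{evaluation}, $\RHom(\cA_i,Z)=x_i(t)[1]$. Thus $Z=\bigoplus_{i<a}\cA_i[1]$, and we obtain an exact sequence
$$
0\to\bigoplus_{i<a}\cA_i\xrightarrow{\ x(t)\ }\cR\to G_t\to0 .
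$$
The sheaf $G_t$ on $S$ is stable with respect to $-K$. So the open set $Y^\circ\subset Y$, on which $\bigoplus_{i<a}\cA_i\to\cR$ is injective with a stable cokernel, is non-empty.

For $x\in Y^\circ$ we have $\Hom(\cR,F_x)=\mathbb C$, and $x_i$ is the kernel of $\Hom(\cA_i,\cR)\to\Hom(\cA_i,F_x)$. Hence $x\mapsto F_x$ is an injective morphism from $Y^\circ$ to the moduli space of semistable sheaves of class $v$.

We now use a theorem of Yuan \cite{Yuan}. It states that on a del Pezzo surface, if a linear system contains an integral curve, then all fibres of the support map from the moduli space of semistable one-dimensional sheaves to this linear system have the same dimension. In our case this dimension is $g$. Since $\dim Y=g+n$, the map $x\mapsto C_x$ dominates $|-mK|$. So for general $x$ the curve $C_x$ is smooth, and $F_x$ is a line bundle on it with $\chi(F_x)=e$. The resulting rational map $X\dashrightarrow\cJ$ is generically injective, and the dimensions agree. It is therefore birational.

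Finally, $\det M(x)$ is the determinant of $\bigoplus_{i<a}\cA_i\to\cR$, which has degree $N/a$ in each $x_i$. At $x=P_k$, this map has corank at least $m$ everywhere on $S$, because its composition with the surjection $\cR\to\cV_k$ is zero. So the determinant vanishes at $P_k$ to order at least $m$, and its coordinates are sections of $\delta$. They are linearly independent because $x\mapsto C_x$ is dominant.
\end{proof}

From now on, we fix a special configuration and a frame for it, and we identify $X$ birationally with $\cJ$.

\section{Construction of the involutions}\label{sect involutions}

\paragraph{Scenarios with $m=1,2$.} We set
$$
B=\{\beta\in\Lambda:\ \la\beta,\delta\ra=2\}.
$$
This set is non-empty, since it contains $(2/m)E_k$. For $\beta\in B$, the class $\kappa\beta\in v^\perp$ has rank two. By \eqref{chi v}, $-K\cdot\bar\beta=2e/m$, so $\cO_C(\bar\beta)$ has degree $2e$. We define
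\begin{equation}\label{def I}
\cI_\beta(C,F)=\big(C,\ \omega_C\otimes\cO_C(\bar\beta)\otimes F^{-1}\big).
\end{equation}

This is a residual intersection construction. Twisting the frame by a line bundle, we may assume that $e=1$. A general $F$ is then $\cO_C(D)$ for a unique effective divisor $D$ of degree $g$. The linear system $|\omega_C\otimes\cO_C(\bar\beta)|$ has degree $2g$ and dimension $g$. It has exactly one member of the form $D+\widetilde D$, and $\cI_\beta$ replaces the $g$ points $D$ by the $g$ points $\widetilde D$.

\paragraph{Scenarios with $m=3$.} Here $\la\lambda,\delta\ra$ is divisible by three for all $\lambda\in\Lambda$, so we allow rational classes:
$$
B=\{\beta\in\Lambda\otimes\bbQ:\ \la\beta,\delta\ra=2,\ \ \la\beta,Q\ra\subset\bbZ\}.
$$
In any scenario, put
$$
\ell_0=-\frac{2e}{md}\,K .
$$
For $m=3$, the set $B$ contains $\kappa^{-1}(2,\ell_0,0)$. For any $\beta\in B$, the class $\bar\beta-\ell_0$ is orthogonal to $K$ and pairs integrally with $K^\perp$. Since $K^\perp=E_8$ is unimodular, this class lies in $K^\perp$. Let $\sigma$ be the Bertini involution of $S$. We define
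\begin{equation}\label{def I3}
\cI_\beta(C,F)=\big(\sigma(C),\ \sigma^*F\otimes\cO(\bar\beta-\ell_0)\big).
\end{equation}
This is an involution, because $\sigma^*=-1$ on $K^\perp$.

\medskip
In all scenarios, $\cI_\beta$ depends on $\beta$ only modulo multiples of $\delta$, and $B$ is a single coset of $Q$ modulo such multiples.

\section{Action of the involutions on the Picard group}\label{sect Picard}

\begin{theorem}\label{th Picard}
In each of the ten scenarios and for every $\beta\in B$, the involution $\cI_\beta$ is a pseudo-automorphism of $X$. It acts on $\Pic(X)$ by
\begin{equation}\label{I beta}
I_\beta(\lambda)=-\lambda+\la\lambda,\delta\ra\beta+\Big(\la\lambda,\beta\ra-\tfrac12\la\lambda,\delta\ra\la\beta,\beta\ra\Big)\delta .
\end{equation}
\end{theorem}

For $\la\beta,\beta\ra=0$, this is formula \eqref{AS formula}. To prove the theorem, we first rewrite \eqref{I beta} in $K_0(S)$. Let $\kappa\lambda=(r,\ell,t)$ and $\kappa\beta=(2,\bar\beta,t')$. By \eqref{product}, the coefficient of $\delta$ in \eqref{I beta} is $\ell\cdot\bar\beta+rt'-2t-\frac12r\bar\beta^2$. Therefore
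\begin{equation}\label{dual}
\kappa(I_\beta\lambda)=\big(r,\ r\bar\beta-\ell,\ t-\ell\cdot\bar\beta+\tfrac12r\bar\beta^2\big)=(\kappa\lambda)^\vee(\bar\beta).
\end{equation}

\begin{lemma}\label{lem symmetry}
Let $\Psi$ be a composition of a pull-back by an automorphism of $S$ and a twist by a class in $K^\perp$. There is a pseudo-automorphism $\psi$ of $X$ such that $F_{\psi(x)}\cong\Psi F_x$ for general $x$, and $\kappa\circ\psi_*=\Psi\circ\kappa$.
\end{lemma}
\begin{proof}
Applying $\Psi$ to the frame gives a frame with $v'=v$. Since $\Psi$ identifies all the $\Hom$ spaces, we have $X'=X$, $F'_x=\Psi F_x$ and $\kappa'=\Psi\circ\kappa$. Let $\psi$ be the map of Proposition \ref{prop change} from the new frame to the old one.
\end{proof}

\subsection{Proof for $a\neq c$}

Here $(d,m)$ is $(1,1)$, $(1,2)$, $(1,3)$ or $(2,1)$. Let $\sigma$ be the Bertini involution if $d=1$, and the Geiser involution if $d=2$. It fixes $K$ and acts as $-1$ on $K^\perp$. For $w=(r,\ell,t)\in v^\perp$ we have $\deg w=re/m$, and hence
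$$
\sigma^*w=(r,\ r\ell_0-\ell,\ t)=w^\vee(\ell_0).
$$
The class $\bar\beta-\ell_0$ lies in $K^\perp$. For $m=3$ this was shown above, and in the other cases $\ell_0$ is an integer multiple of $K$. Apply Lemma \ref{lem symmetry} to $\Psi=\sigma^*(\cdot)\otimes\cO(\bar\beta-\ell_0)$. By \eqref{dual}, the resulting pseudo-automorphism $\psi$ acts on $\Lambda$ as $I_\beta$.

It remains to see that $\psi=\cI_\beta$. For $m=3$, this is the definition \eqref{def I3}. In the other three cases, $\sigma$ preserves every smooth $C\in|-mK|$, and $C/\sigma$ is rational. The fibre class of $C\to C/\sigma$ is $\cO_C(-2K)$ for $(d,m)=(1,1)$, and $\cO_C(-K)$ otherwise. So $F\otimes\sigma^*F$ is a power of $\cO_C(K)$. By adjunction, so is $\omega_C\otimes\cO_C(\ell_0)$. Both have degree $2(e+g-1)$, so they are isomorphic. This gives
$$
\Psi F=\omega_C\otimes\cO_C(\bar\beta)\otimes F^{-1},
$$
as required. \qed

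\subsection{Proof for $a=c$}

Put $L=\cO(\bar\beta+K)$. By duality and (F4), the bundles
$$
\cA'_j=\cC_j^\vee\otimes L,\qquad\cC'_i=\cA_i^\vee\otimes L,\qquad\cB'_k=\cB_k^\vee(\bar\beta)
$$
form a frame. We have $\deg\cB'_k=2e-e=e$, so $v'=v$. Its Lax matrix at the transposed point $x^{\rm T}$ is the dual of $M(x)$, twisted by $L$. Hence, for general $x$,
$$
F'_{x^{\rm T}}={\mathcal E}xt^1(F_x,L)=\omega_{C_x}\otimes\cO_{C_x}(\bar\beta)\otimes F_x^{-1}.
$$
Dualizing the sequence of Lemma \ref{lem four} shows that the cokernel at $P_{c+k}^{\rm T}$ is $\cB'_k$. Thus $P_{c+k}^{\rm T}=P'_{c+k}$, and transposition is a pseudo-isomorphism $\tau:X\dashrightarrow X'$. It takes $D_{ij}$ to $D'_{ji}$ and $E_{c+k}$ to $E'_{c+k}$.

The class $w=\kappa(D_{ij})$ has rank $m$ and degree $e$, so $w-v=w(K)$. By \eqref{kappa D},
$$
\kappa'(D'_{ji})=\big([\cA]-[\cA_i]-[\cC_j]\big)^\vee(\bar\beta+K)=(w-v)^\vee(\bar\beta+K)=w^\vee(\bar\beta).
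$$
Also $\kappa'(E'_{c+k})=\kappa(E_{c+k})^\vee(\bar\beta)$ by definition. These classes generate $\Lambda$, so \eqref{dual} gives $\kappa'\circ\tau_*=\kappa\circ I_\beta$. Let $f:X'\dashrightarrow X$ be the map of Proposition \ref{prop change}. Then $\cI_\beta=f\circ\tau$ is a pseudo-automorphism, and it acts on $\Lambda$ as $I_\beta$. \qed

\medskip
{\bf Remark 1.} A pseudo-automorphism of $X$ is determined by its action on $\Lambda$. Indeed, if the action is trivial, the map preserves each system $|H_i|$, so it is a product of projective transformations. It fixes all $P_k$, which are in general linear position, so it is the identity. In particular, $\cI_\beta$ does not depend on the choice of $S$ or of the frame.

\medskip
{\bf Remark 2.} In the three scenarios of \cite{AS}, our involutions coincide with theirs whenever the latter are defined. Indeed, $\cI_\beta$ acts on a general elliptic fibre of $|\delta|$ as an inversion, and $E_k$ meets this fibre in one point. By \eqref{I beta}, $E_k+I_\beta(E_k)\equiv\beta$ modulo $\delta$. So $P+\cI_\beta(P)$ is cut out by $\beta$ for every point $P$ of the fibre, which is the definition in \cite{AS}. Our set $B$ is larger than theirs. Even the isotropic class $\beta=\delta+2E_9$ for nine points in $\bbP^2$ is not the class of a pencil of rational curves, since its moving part is $|\delta|$. For this class, \eqref{def I} gives the classical Bertini involution.

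\section{Translations and their integrability}\label{sect translations}

For $\alpha\in Q$, define the shift
$$
\cT_\alpha(C,F)=\big(C,\ F\otimes\cO_C(\bar\alpha)\big).
$$

\begin{theorem}\label{th translations}
In each of the ten scenarios, $\cT_\alpha$ is the unique pseudo-automorphism of $X$ inducing $T_\alpha$. It is a composition of standard Cremona transformations and relabellings. For $\beta_1,\beta_2\in B$,
$$
\cI_{\beta_1}\circ\cI_{\beta_2}=\cT_{\beta_1-\beta_2}.
$$
Every translation is such a product, and $\beta_2\in B$ can be chosen arbitrarily.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem symmetry} to the twist by $\bar\alpha$. The resulting map is $\cT_\alpha$. It is a composition of the required kind by Proposition \ref{prop change}, and it induces $T_\alpha$ by \eqref{twist}. Uniqueness is Remark 1. By \eqref{def I}, or by \eqref{def I3} and the relation $\sigma^*=-1$ on $K^\perp$, the map $\cI_{\beta_1}\circ\cI_{\beta_2}$ fixes $C$ and twists $F$ by $\bar\beta_1-\bar\beta_2$. Finally, $\beta_2+\alpha\in B$ for all $\alpha\in Q$ and $\beta_2\in B$.
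\end{proof}

Here are some splittings $\alpha=\beta_1-\beta_2$ of roots in the new scenarios.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
scenario & $\alpha$ & $\beta_1$ & $\beta_2$\\
\hline\hline
$(\bbP^2)^2$ & $E_i-E_j$ & $H_1-E_j$ & $H_1-E_i$\\
$(\bbP^2)^2$ & $H_1-H_2$ & $H_1-E_i$ & $H_2-E_i$\\
$(\bbP^2)^2$ & $H_1-E_i-E_j-E_k$ & $H_1-E_i$ & $E_j+E_k$\\
\hline
$m=2$ & $E_i-E_j$ & $E_i$ & $E_j$\\
$m=2$ & $H_1-E_1-\ldots-E_c$ & $H_1-E_1-\ldots-E_{c-1}$ & $E_c$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{th Liouville}
In each of the ten scenarios, $X$ carries a rational Poisson structure of rank $2g$ which is preserved by all translations $\cT_\alpha$. The ratios of the coordinates of $\det M(x)$ are $n$ independent integrals in involution. Their general level set is birational to the Jacobian of the spectral curve, and $\cT_\alpha$ acts on it as the shift by $\cO_C(\bar\alpha)$.
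\end{theorem}
\begin{proof}
Let $s$ be a section of $-K$ with a smooth zero divisor $\Gamma$. We use the following result on Poisson surfaces \cite[Theorem 8.3]{DM}, see also \cite{BG}. The relative Picard variety of smooth curves $C\neq\Gamma$ carries Tyurin's Poisson structure. Its tensor at $F$ is the map
$$
\Ext^1(F,F(K))\to\Ext^1(F,F)
$$
induced by $s$. The symplectic leaves are obtained by fixing $C\cap\Gamma$, and $(C,F)\mapsto C$ is a Lagrangian fibration on each leaf.

Thus the rank is $2g$, and functions of $C$ are in involution. Twisting by a line bundle on $S$ commutes with Serre duality and with multiplication by $s$, so it preserves the Poisson tensor. It remains to transport everything to $X$ by Theorem \ref{th spectral}.
\end{proof}

\paragraph{Totaro's fibration.}
Let nine distinct points of $\bbP^2$, no three of them collinear, be the base points of a pencil of cubics. Consider their images on the Veronese surface $V\subset\bbP^5$. This configuration is special, with $\Gamma$ a smooth cubic of the pencil and $\rho(H_1)=\cO_\Gamma(2)$. Indeed, $\rho(\delta)$ is trivial. Up to sign and multiples of $\delta$, the roots are the $E_i-E_j$ and the classes $H_1$ minus six distinct $E_k$. A root of the second kind is trivial on $\Gamma$ only if the other three points are collinear.

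The fibration of \cite{Totaro} is given by $|\delta|$, the cubics singular at the nine points. We check that the four cubics of Theorem \ref{th spectral} span $H^0(X,\delta)$. A cubic in this space restricts on $V$ to a plane sextic with nine double points, and such sextics form a space of dimension three. Suppose that the cubic contains $V$. The conormal bundle of $V$ is ${\rm Sym}^2\Omega_{\bbP^2}$, so the differential of the cubic is a section of ${\rm Sym}^2\Omega_{\bbP^2}\otimes\cO(6)$ vanishing at the nine points. On each smooth cubic $\Gamma$ of the pencil, it gives a section of ${\rm Sym}^2\Omega_{\bbP^2}\otimes\cO_\Gamma(3)$, the bundle of traceless endomorphisms of $\Omega_{\bbP^2}|_\Gamma$. This section is zero, since $\Omega_{\bbP^2}|_\Gamma$ is simple. So the cubic is singular along $V$, and it is the secant cubic of $V$. Hence $h^0(X,\delta)\le4$.

Therefore Totaro's fibration is the map $x\mapsto C_x$. Its general fibres are birational to Jacobians of bi-anticanonical curves on a del Pezzo surface of degree one. By Theorem \ref{th Liouville}, it is a completely integrable system, which answers his question for these configurations.

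\section{Conclusions}\label{sect conclusions}

The construction of involutions, the formula for their action, and the factorization of translations given in \cite{AS} all extend to every variety of affine type in Mukai's family. In each case the dynamics is linear on Jacobians of curves in $|-mK|$ on a del Pezzo surface. The scenarios of \cite{AS} have $m=1$ and $d\le2$. In dimension ten there is one difference from the classical picture: the involutions \eqref{def I3} move the spectral curve, and only products of two of them preserve it.

We have not treated the following questions.
\begin{itemize}
\item Configurations for which a root is trivial on $\Gamma$. These should correspond to surfaces $S$ with $(-2)$-curves.
\item Configurations for which $\rho(\delta)$ is a non-trivial torsion class. These would generalize Halphen pencils of higher index.
\item Spectral data for the non-autonomous systems in dimensions five, nine and ten. The results of \cite{OR} suggest replacing $S$ by a noncommutative deformation.
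\end{itemize}

\appendix
\section{Explicit formulas in three new scenarios}\label{App}

The following are instances of \eqref{I beta}.

\subsection{Six points in $\bbP^2\times\bbP^2$, $\beta=H_1-E_1$}
\begin{align*}
I_\beta(H_1)&=3H_1+H_2-4E_1-(E_2+\ldots+E_6),\\
I_\beta(H_2)&=5H_1+H_2-5E_1-2(E_2+\ldots+E_6),\\
I_\beta(E_1)&=2H_1+H_2-3E_1-(E_2+\ldots+E_6),\\
I_\beta(E_j)&=H_1-E_1-E_j,\qquad j=2,\ldots,6.
\end{align*}

\subsection{Nine points in $\bbP^5$, $\beta=E_9$}
\begin{align*}
I_\beta(H_1)&=17H_1-12(E_1+\ldots+E_8),\\
I_\beta(E_j)&=3H_1-E_j-2(E_1+\ldots+E_8),\qquad j=1,\ldots,8,\\
I_\beta(E_9)&=E_9.
\end{align*}
By \eqref{Kac}, the $p$-th iterate of $\cI_{E_i}\circ\cI_{E_j}$, $i\ne j$, has degree $36p^2+1$.

\subsection{Six points in $(\bbP^3)^3$, $\beta=E_6$}
\begin{align*}
I_\beta(H_i)&=4(H_1+H_2+H_3)-H_i-8(E_1+\ldots+E_5),\qquad i=1,2,3,\\
I_\beta(E_j)&=H_1+H_2+H_3-E_j-2(E_1+\ldots+E_5),\qquad j=1,\ldots,5,\\
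I_\beta(E_6)&=E_6.
\end{align*}

\end{document}
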